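\documentclass{article}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\allowdisplaybreaks

\title{A Short Proof of the Global-in-$x$ Stability\\ of Blasius Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Iyer's theorem that solutions of the 2D stationary Prandtl system converge downstream to the Blasius profile, together with all their derivatives, at explicit rates in weighted $L^p$ norms. In von Mises variables the velocity solves the porous medium equation, and a weighted $L^1$ contraction gives the decay in one step. Two elementary barriers give scale-invariant derivative bounds up to the wall, and interpolation completes the proof. The argument needs no smallness, and it gains a factor $x^{-1/2}$ over Iyer's rates.
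\end{abstract}

\section{Introduction}

We study the stationary Prandtl system with constant outer flow,
\begin{align} \label{Pr}
\begin{aligned}
&uu_x + vu_y - u_{yy} = 0, \qquad u_x + v_y = 0, \qquad x, y > 0, \\
&u|_{x=0} = u_0, \qquad [u,v]|_{y=0} = 0, \qquad u|_{y \uparrow \infty} = 1 .
\end{aligned}
\end{align}
The data will always satisfy Oleinik's conditions:
\begin{align} \label{data}
\begin{aligned}
&u_0 \in C^\infty([0,\infty)), \qquad u_0 > 0 \text{ for } y > 0, \\
&u_0(0) = 0, \qquad u_0'(0) > 0, \qquad u_0''(y) = O(y^2) \text{ as } y \to 0, \\
&u_0 - 1 \text{ and each of its derivatives decay exponentially.}
\end{aligned}
\end{align}

\begin{theorem}[{\cite[Theorem 2.1.1]{OS}}] \label{thm.O}
Under \eqref{data}, problem \eqref{Pr} has a global classical solution with $u > 0$ for $y > 0$. On each strip $[0,X] \times [0,\infty)$, the functions $u, u_y, u_{yy}$ are continuous and bounded, and $u_x, v, v_y$ are continuous and locally bounded.
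\end{theorem}

The Blasius solution is
\begin{align*}
[\bar u, \bar v] = \Big[ f'(\eta), \ \frac{\eta f'(\eta) - f(\eta)}{2\sqrt{x+x_0}} \Big], \qquad \eta = \frac{y}{\sqrt{x+x_0}},
\end{align*}
where $2f''' + ff'' = 0$, $f(0) = f'(0) = 0$ and $f'(\infty) = 1$. The function $f''$ is positive with Gaussian decay, and $f'$ satisfies \eqref{data}. After a rescaling, which preserves \eqref{data}, we may take $x_0 = 1$.

Serrin \cite{Serrin} proved that $\|u - \bar u\|_{L^\infty_y} \to 0$ as $x \to \infty$. For small, localized perturbations of the Blasius data, the main theorem of Iyer \cite{Iyer}, in its December 2018 form, gives for every $\kappa > 0$ the rates
\begin{align} \label{est.Iyer}
\begin{aligned}
\| \langle \eta \rangle^\gamma \p_x^\alpha \p_y^\beta (u - \bar u) \|_{L^p_y} &\lesssim \langle x \rangle^{-\frac12 + \frac1{2p} - \alpha - \frac\beta2 + \kappa}, \\
\| \langle \eta \rangle^\gamma \p_x^\alpha \p_y^\beta (v - \bar v) \|_{L^p_y} &\lesssim \langle x \rangle^{-1 + \frac1{2p} - \alpha - \frac\beta2 + \kappa}.
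\end{aligned}
\end{align}
We prove the following stronger statement.

\begin{theorem} \label{thm.main}
Assume \eqref{data}, and let $[u,v]$ be the solution of Theorem \ref{thm.O}. The limit $V(x) := \lim_{y \to \infty} (v - \bar v)$ exists for $x > 0$, and there is $c = c(u_0) > 0$ with the following property. For all integers $\alpha, \beta \ge 0$ and all $\kappa, x_* > 0$ there is a constant $C$ such that, for $x \ge x_*$ and $y \ge 0$,
\begin{align}
|\p_x^\alpha \p_y^\beta (u - \bar u)| &\le C \langle x \rangle^{-1 - \alpha - \frac\beta2 + \kappa} e^{-c\eta}, \label{est.u} \\
|\p_x^\alpha \p_y^\beta (v - \bar v - V)| &\le C \langle x \rangle^{-\frac32 - \alpha - \frac\beta2 + \kappa} e^{-c\eta}, \qquad
|\p_x^\alpha V| \le C \langle x \rangle^{-\frac32 - \alpha + \kappa}. \label{est.v}
\end{align}
If $u_0$ satisfies the corner compatibility conditions \eqref{compat}, one may take $x_* = 0$.
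\end{theorem}

\begin{corollary} \label{cor}
In the same range of $x$, the estimates \eqref{est.Iyer} hold for all $1 \le p \le \infty$ and $\gamma \in \mathbb{R}$, with an extra factor $\langle x \rangle^{-1/2}$ on the right. Here $v - \bar v$ is to be replaced by $v - \bar v - V$ in the case that $\beta = 0$ and $\langle \eta \rangle^\gamma \notin L^p_y$.
\end{corollary}

\begin{proof}
If $g \in L^p(\mathbb{R}_+)$, then $\|g(\eta)\|_{L^p_y} = (x+1)^{1/(2p)} \|g\|_{L^p}$. Apply this to $g = \langle \eta \rangle^\gamma e^{-c\eta}$. When $V$ contributes, apply it also to $g = \langle \eta \rangle^\gamma$.
\end{proof}

\begin{remark} \normalfont
Both qualifications in Corollary \ref{cor} are necessary for \eqref{est.Iyer} itself.

(i) The data $u_0 = f'(y/\sqrt a)$, with $a \neq 1$ arbitrarily close to $1$, give
\[
V(x) = \tfrac12 \big( (x+a)^{-1/2} - (x+1)^{-1/2} \big) \int_0^\infty \eta f'' \ud \eta .
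\]
No derivative of this function vanishes. So if $V$ is not subtracted, the second norm in \eqref{est.Iyer} is infinite when $\beta = 0$ and $\langle \eta \rangle^\gamma \notin L^p_y$.

(ii) Bounds on all derivatives down to $x = 0$ make $u$ smooth at the corner, and this forces \eqref{compat}. Compatibility is also assumed in \cite{Iyer}, in the proposition on global existence in the space $X$. Each individual estimate below uses only finitely many of the conditions.
\end{remark}

The proof in \cite{Iyer} rests on three tiers of weighted energy estimates and a Nash-type inequality. Wang and Zhang \cite{WZ2} used barriers to treat large data with Gaussian tails, and estimated some derivatives when $u_0$ is concave. Jia, Lei and Yuan \cite{JLY} found the sharp rate $\|u - \bar u\|_{L^\infty_y} \lesssim \langle x \rangle^{-1}$. Gao and Zhao \cite{GZ} obtained the sharp rates for higher derivatives, that is, the power in \eqref{est.u} with $\kappa = 0$, for data with Gaussian tails that are either close to Blasius or concave. We do not recover this endpoint. On the other hand, we need no smallness, concavity or Gaussian tails, and we use no energy estimates or spectral analysis.

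The closest precedent for our decay argument is \cite{JLY}. There a weighted $L^1$ norm of $u^2 - \bar u^2$ is shown to be almost conserved, with errors controlled by energy estimates, and the rate is then improved by iteration. We work with $u - \bar u$, for which there are no error terms. The contraction we use is a version of a standard property of the porous medium equation \cite{Vazquez}, and first moments are a classical tool for its asymptotics on a half-line \cite{Peletier, KV}. Comparison with Blasius solutions goes back to \cite{Serrin}; the two-sided bound \eqref{two} is also in \cite{WZ2}. Concave power barriers at the wall are used in \cite{OS, WZ2, GZ}. Smoothness up to the wall is known from \cite{GI, WZ1}, and from \cite{JRX} for the porous medium equation in bounded domains. We need it uniformly under scaling, and we prove it directly.

\subsection{Notation and Main Objects}

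Let $\psi = \int_0^y u \ud y'$, and define $U(x,\psi) := u(x,y)$ and $w := U^2$. In these von Mises variables, \eqref{Pr} becomes
\begin{align} \label{pme}
2U_x = (U^2)_{\psi\psi}, \quad \text{or equivalently} \quad w_x = U w_{\psi\psi}, \qquad U|_{\psi = 0} = 0 .
\end{align}
We note that $w_x = 2u_{yy}$. Bars denote the same objects for the Blasius solution, so that
\[
\bar U = F(\xi), \qquad \xi = \frac{\psi}{\sqrt{x+1}}, \qquad F(f(\eta)) = f'(\eta).
\]
We write $a \sim b$ for $a \lesssim b \lesssim a$. Constants may depend on $u_0$, and $c > 0$ may decrease from line to line. By \eqref{data}, $U(0,\psi) \sim \min\{\sqrt\psi, 1\}$, the function $U(0,\psi) - 1$ decays exponentially, and $w(0,\psi)/\psi$ is a smooth function of $\sqrt\psi \ge 0$. The same is true of $\bar U$.

For $\psi > 0$, equation \eqref{pme} determines $H_k(\psi) := \p_x^k w(0,\psi)$ from $u_0$. The compatibility conditions are
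\begin{align} \label{compat}
H_k(\psi) = O(\psi) \quad \text{as } \psi \to 0, \qquad k \ge 1 .
\end{align}
The first of them is $u_0'' = O(y^2)$. They all hold if $u$ is smooth at the corner, because $w/\psi$ is then a smooth function of $(x, \sqrt\psi)$.

Besides Theorem \ref{thm.O}, the maximum principle, and Kato's inequality $\mathbf{1}_{\{g > 0\}} g'' \le (g_+)''$, we use two textbook facts.

\medskip
\noindent \textit{Interior regularity} \cite[Chapters III--V]{LSU}. Let $W$ be a classical solution of $W_\sigma = \sqrt W W_{\rho\rho}$ on $(-r, 0] \times (\frac12, \frac32)$, with $\Lambda^{-1} \le W \le \Lambda$. Then $W$ is smooth, and each derivative at $(0,1)$ is bounded in terms of its order, $r$ and $\Lambda$. If $W$ is continuous up to $\sigma = -r$ with smooth initial values, then it is smooth up to that time, and the bounds hold uniformly in $r \ge 0$ in terms of $\Lambda$ and the $C^k$ norms of the initial values. (Apply the De Giorgi--Nash estimate to $\sqrt W$, and then Schauder estimates to $W$.)

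\medskip
\noindent \textit{Interpolation} \cite{Nirenberg}. On a fixed bounded interval or rectangle, for $0 \le m < N$,
\begin{align} \label{interp}
\|g\|_{C^m} \lesssim \|g\|_{L^\infty}^{1 - m/N} \|g\|_{C^N}^{m/N} .
\end{align}

\subsection{Main Ideas}

The decay and the regularity are proved separately, and are combined only at the end.

\subsubsection*{\normalfont \textit{Step 1: Decay at the $L^1$ level}}
For two solutions of \eqref{pme}, the quantity $\int \psi |U - \bar U| \ud \psi$ cannot increase. In self-similar variables this says $\int \xi |U - \bar U| \ud \xi \lesssim \langle x \rangle^{-1}$, which is already the sharp rate. Replacing $\psi$ by $\sinh \lambda \psi$ controls the tail as well.

\subsubsection*{\normalfont \textit{Step 2: Tangential derivatives}}
For derivatives we need only scale-invariant bounds, with no further decay. Interior estimates lose a factor $\psi^{3/2}$ for each $x$ derivative. The barriers $\sqrt\psi$ and $2\psi - \psi^{3/2}$ recover this loss, by the same argument at every order.

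\subsubsection*{\normalfont \textit{Step 3: Normal derivatives and interpolation}}
Integrating the equation once from the wall converts tangential regularity into normal regularity. Interpolation with Step 1 then gives the decay of every derivative, at the cost of $\langle x \rangle^\kappa$.

\section{Baseline Tier: $L^1$ Estimates}

\begin{lemma}[Contraction Estimate] \label{L.contr}
Let $U, \tilde U$ be continuous on $[0,X] \times [0,\infty)$, with values in $[0,\Lambda]$. Suppose that they are smooth for $x, \psi > 0$ and solve \eqref{pme}. Then for $\lambda > 0$ and $0 \le x \le X$,
\begin{align*}
\int_0^\infty (U - \tilde U)_+(x,\psi) \sinh \lambda\psi \ud \psi \le e^{\Lambda \lambda^2 x} \int_0^\infty (U - \tilde U)_+(0,\psi) \sinh \lambda\psi \ud \psi .
\end{align*}
In particular, if $U \le \tilde U$ at $x = 0$, then $U \le \tilde U$ everywhere.
\end{lemma}

\begin{proof}
Put $P = (U - \tilde U)_+$ and $Q = (U^2 - \tilde U^2)_+ \le 2\Lambda P$. The two differences have the same sign, so Kato's inequality gives $2P_x \le Q_{\psi\psi}$ in distributions. For small $\delta > 0$ we test this against
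\[
m(\psi) = \Big( \min \big\{ \sinh \lambda(\psi - \delta), \ \delta \sinh \lambda(\delta^{-1} - \psi) \big\} \Big)_+ .
\]
This function is supported in $[\delta, \delta^{-1}]$, and $m'' = \lambda^2 m$ away from its three corners. The derivative $m'$ jumps by $\lambda$ at $\delta$, by $\lambda\delta$ at $\delta^{-1}$, and by a negative amount in between. Hence
\[
\p_x \int P m \le \Lambda\lambda^2 \int P m + \frac\lambda2 \big( Q(x,\delta) + \delta Q(x,\delta^{-1}) \big).
\]
The last term tends to $0$ with $\delta$, uniformly on $[0,X]$. Also $m \le \sinh \lambda\psi$, and $m \to \sinh \lambda\psi$ pointwise. Gronwall's inequality and Fatou's lemma finish the proof.
\end{proof}

\begin{proposition}[Decay Estimate] \label{P.decay}
For all $x \ge 0$,
\begin{align} \label{two}
U \sim \min\{\sqrt\xi, 1\}, \qquad \int_0^\infty \xi e^{c\xi} |U - \bar U| \ud \xi \lesssim \frac1{x+1} .
\end{align}
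\end{proposition}

\begin{proof}
For each $\mu > 0$, the function $\mu F(\xi/\sqrt\mu)$ solves \eqref{pme}. It is comparable to $\min\{\mu^{3/4}\sqrt\xi, \mu\}$, uniformly in $\mu$. At $x = 0$ it therefore lies below $U$ for small $\mu$, and above $U$ for large $\mu$. Lemma \ref{L.contr} preserves these inequalities. This proves the first claim, and shows that $U, \bar U \le \Lambda$ for a constant $\Lambda$ independent of $x$.

Choose $\lambda_0 > 0$ so that $|U - \bar U|(0,\psi) \sinh \lambda_0\psi$ is integrable. Given $x$, apply Lemma \ref{L.contr} to $(U, \bar U)$ and to $(\bar U, U)$, with $\lambda = \lambda_0/\sqrt{x+1}$. Since $\lambda^2 x \le \lambda_0^2$, and $\sinh \lambda\psi \le (\lambda/\lambda_0) \sinh \lambda_0\psi$ by convexity, we get
\[
\int_0^\infty |U - \bar U| \sinh \lambda_0\xi \ud \psi \lesssim \frac1{\sqrt{x+1}} .
\]
It remains to substitute $\mathrm{d}\psi = \sqrt{x+1} \ud \xi$.
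\end{proof}

\section{Higher Tiers: Tangential Derivatives} \label{S.tan}

For $T \ge 1$ and $1 \le t \le 2$, set
\[
U^T(t,\psi) = U(Tt - 1, \sqrt T \psi), \qquad u^T(t,y) = u(Tt - 1, \sqrt T y).
\]
Then $U^T$ is the von Mises transform of $u^T$, and it solves \eqref{pme} with $t$ in place of $x$. The rescaled Blasius solution, $F(\psi/\sqrt t)$, does not depend on $T$. From now on we drop the superscript $T$ and adopt the following convention.

\begin{quote}
\emph{All bounds are uniform in $T \ge 1$, and in $t$ on each compact subinterval of $(1,2)$.}
\end{quote}

\noindent We are thus free to shrink the $t$ interval at each step. Proposition \ref{P.decay} now reads
\begin{align} \label{base}
U \sim \bar U \sim \min\{\sqrt\psi, 1\}, \qquad \int_0^\infty \psi e^{c\psi} |U - \bar U| \ud \psi \lesssim T^{-1}.
\end{align}

For $d \le 1$, the function $W(\sigma,\rho) = d^{-1} w(t + d^{3/2}\sigma, d\rho)$ solves $W_\sigma = \sqrt W W_{\rho\rho}$, and $W \sim 1$ for $\frac12 < \rho < \frac32$. We apply interior regularity to $W$, and to translates of $w$ when $\psi \ge 1$. The result is
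\begin{align} \label{crude}
|\p_t^k \p_\psi^l w| \lesssim \min\{\psi, 1\}^{1 - l - \frac32 k}, \qquad k, l \ge 0,
\end{align}
and the same for $\bar w$. To improve this near the wall we use the operator
\[
L := \p_t - U \p_\psi^2 .
\]

\begin{lemma}[Barrier Estimate] \label{L.bar}
Let $h$ be continuous on $[t_0,t_1] \times [0,1]$, where $[t_0,t_1] \subset [1,2]$. Suppose that $h$ is smooth for $\psi > 0$ and vanishes at $\psi = 0$. Put $\zeta = t - t_0$.
\begin{itemize}
\item[(a)] Suppose that $h/\psi$ is bounded (by any constant), and that
\[
|h| \le \frac K\psi, \qquad |Lh| \le \frac K\psi + \frac{U}{8\psi^2}|h| .
\]
Then $\zeta |h| \lesssim K\sqrt\psi$.
\item[(b)] If $|h| + |Lh| \le K$, then $\zeta |h| \lesssim K\psi$.
\end{itemize}
The implied constants depend only on those in \eqref{base}. One may take $\zeta = 1$ if in addition $|h(t_0,\cdot)| \le K\sqrt\psi$ in case (a), or $|h(t_0,\cdot)| \le K\psi$ in case (b).
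\end{lemma}

\begin{proof}
(a) The function $\zeta|h|/\sqrt\psi$ is continuous and vanishes at $\psi = 0$. Let $M$ be its maximum. It is at most $K$ on $\psi = 1$ and on $t = t_0$, so we may assume that $M > K$ is attained at a point with $0 < \psi < 1$ and $t > t_0$. Replacing $h$ by $-h$ if necessary, we see that $\zeta h - M\sqrt\psi$ attains its maximum, zero, at that point. There,
\[
\frac{MU}{4\psi^{3/2}} = L(M\sqrt\psi) \le L(\zeta h) \le \frac{2K}\psi + \frac{MU}{8\psi^{3/2}} .
\]
Thus $M \le 16K\sqrt\psi/U \lesssim K$.

(b) The function $b = 2\psi - \psi^{3/2}$ satisfies $\psi \le b \le 2\psi$ and $Lb = \frac34 U\psi^{-1/2} \gtrsim 1$. Since $|L(\zeta h)| \le K$, the maximum principle gives $\pm\zeta h \le CKb$.
\end{proof}

By \eqref{crude}, $\sqrt\psi \, w_t$ is bounded near the wall. For the first derivative we shall need it to be small.

\begin{lemma} \label{L.small}
$\sqrt\psi \, |w_t| \to 0$ as $\psi \to 0$, uniformly in $T \ge 1$ and locally uniformly in $t$.
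\end{lemma}

\begin{proof}
Let $\phi = w - \bar w$. By \eqref{crude}, $|\phi_\psi| \lesssim 1$. So if $|\phi| = a$ at some point, then $|\phi| \ge a/2$ on a $\psi$ interval of length $ca$, and $\int \psi|\phi| \ud\psi \gtrsim a^3$. With \eqref{base}, this gives $|\phi| \lesssim T^{-1/3}$.

Now let $\psi \le 1$. Since $(F^2)' = 2f'' \circ f^{-1}$ is bounded, we have $|\bar w_t| \lesssim \psi$, and so $|\bar w_{\psi\psi}| = |\bar w_t|/\bar U \lesssim \sqrt\psi$. Hence
\[
|L\phi| = \Big| \frac{\bar w_{\psi\psi}}{U + \bar U} \, \phi \Big| \lesssim T^{-1/3},
\]
and Lemma \ref{L.bar}(b) gives $|\phi| \lesssim T^{-1/3}\psi$. By \eqref{crude}, the $C^2$ norm of $\phi$ in $t$ is $O(\psi^{-2})$. Interpolating in $t$ by \eqref{interp}, we find $|\phi_t| \lesssim T^{-1/6}\psi^{-1/2}$. Therefore
\[
\sqrt\psi \, |w_t| \lesssim T^{-1/6} + \psi^{3/2},
\]
which is as small as we wish for $T \ge T_0$ large and $\psi$ small. For $T \le T_0$, the function $w_t = 2u_{yy}$ is bounded uniformly, by Theorem \ref{thm.O}.
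\end{proof}

We write $w^{(k)} = \p_t^k w$ and $U^{(k)} = \p_t^k U$. Differentiating \eqref{pme} gives
\begin{align} \label{eq.k}
w^{(k)}_{\psi\psi} = 2U^{(k+1)}, \qquad Lw^{(k)} = R_k := 2\sum_{j=1}^k \binom kj U^{(j)} U^{(k+1-j)},
\end{align}
with $R_0 = 0$.

\begin{proposition}[Tangential Estimate] \label{P.tan}
For every $k \ge 0$ and $\psi \le 1$,
\begin{align} \label{tan}
|w^{(k)}| \lesssim \psi, \qquad |U^{(k)}| \lesssim \sqrt\psi .
\end{align}
\end{proposition}

\begin{proof}
The case $k = 0$ is \eqref{base}. Assume \eqref{tan} up to order $k$. Leibniz's rule for $w = U^2$ then gives
\begin{align} \label{leib}
|U^{(k+1)}| \lesssim \psi^{-1/2} |w^{(k+1)}| + \sqrt\psi .
\end{align}
We bound $w^{(k+1)}$ successively by $\psi^{-1}$, $\sqrt\psi$ and $\psi$.

\smallskip
\textit{Step 1: The bound $\psi^{-1}$.} For $k = 0$ this follows from \eqref{crude}. For $k \ge 1$ and fixed $\psi$, the function $w^{(k)}$ is $O(\psi)$, and by \eqref{crude} its $C^{3k}$ norm in $t$ is $O(\psi^{1-6k})$. So \eqref{interp}, with $m = 1$ and $N = 3k$, and then \eqref{leib} give
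\begin{align} \label{step1}
|w^{(k+1)}| \lesssim \psi^{-1}, \qquad |U^{(k+1)}| \lesssim \psi^{-3/2}.
\end{align}

\textit{Step 2: The bound $\sqrt\psi$.} We do not yet know that $w^{(k+1)}$ vanishes at the wall, so we use difference quotients. For small $\tau > 0$, put $\Delta_\tau g = (g(t+\tau) - g(t))/\tau$ and $h = \Delta_\tau w^{(k)}$. For each fixed $\tau$, the ratio $h/\psi$ is bounded. By \eqref{step1}, $|h| \lesssim \psi^{-1}$ uniformly in $\tau$. By \eqref{eq.k},
\[
Lh = \Delta_\tau R_k + (\Delta_\tau U) \, w^{(k)}_{\psi\psi}(t+\tau).
\]

If $k \ge 1$, then $\p_t R_k$ is a combination of products $U^{(i)}U^{(j)}$ with $i \le k$ and $j \le k+1$. Each of these is $O(\sqrt\psi \cdot \psi^{-3/2})$. Likewise $|\Delta_\tau U| \lesssim \sqrt\psi$ and $|w^{(k)}_{\psi\psi}| \lesssim \psi^{-3/2}$. Hence $|Lh| \lesssim \psi^{-1}$.

If $k = 0$, then
\[
|Lh| = \frac{|w_{\psi\psi}(t+\tau)|}{U(t) + U(t+\tau)} \, |h| \lesssim \frac{|w_t(t+\tau)|}{\psi} \, |h| .
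\]
By Lemma \ref{L.small}, there is $\psi_* > 0$, independent of $T$ and $\tau$, such that $|Lh| \le U|h|/(8\psi^2)$ for $\psi \le \psi_*$. For $\psi_* \le \psi \le 1$, $Lh$ is bounded by \eqref{crude}.

In both cases Lemma \ref{L.bar}(a) gives $|h| \lesssim \sqrt\psi$, uniformly in $\tau$. Letting $\tau \to 0$, we obtain $|w^{(k+1)}| \lesssim \sqrt\psi$.

\smallskip
\textit{Step 3: The bound $\psi$.} Now $w^{(k+1)}$ is continuous up to the wall and vanishes there. By \eqref{leib}, $U^{(k+1)}$ is bounded, and hence so is $Lw^{(k+1)} = R_{k+1}$. Lemma \ref{L.bar}(b) gives $|w^{(k+1)}| \lesssim \psi$, and \eqref{leib} closes the induction.
\end{proof}

The next lemma is needed only for the case $x_* = 0$ of Theorem \ref{thm.main}.

\begin{lemma}[Corner Estimate] \label{L.corner}
Assume \eqref{compat}, and let $T = 1$. Then \eqref{crude} and \eqref{tan} hold uniformly on compact subintervals of $[1,2)$.
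\end{lemma}

\begin{proof}
The rescaled data $d^{-1}w(1,d\rho)$, $d \le 1$, are bounded in every $C^k([\frac12,\frac32])$. All derivatives of $w(1,\cdot)$ are bounded on $\psi \ge \frac12$. So \eqref{crude} holds up to $t = 1$. The conclusion of Lemma \ref{L.small} also holds up to $t = 1$, because $u_{yy}$ is bounded.

We repeat the induction above, using Lemma \ref{L.bar} with $t_0 = 1$ and $\zeta = 1$. The initial bound required in Step 3 is \eqref{compat}. Step 2 requires $|\Delta_\tau w^{(k)}(1,\psi)| \lesssim \sqrt\psi$, uniformly in $\tau$.

To prove this, let $g = w^{(k)} - H_k$, so that $Lg = R_k + UH_k''$. At $t = 1$ this equals $H_{k+1} = O(\psi)$. By \eqref{compat} and \eqref{leib}, $H_k'' = 2U^{(k+1)}|_{t=1} = O(\sqrt\psi)$. Also $|U^{(1)}| \lesssim \psi^{-3/2}$, and $|\p_t R_k| \lesssim \psi^{-1}$ as in Step 2. Thus $|\p_t(Lg)| \lesssim \psi^{-1}$, and
\[
|Lg| \lesssim \psi + \frac{t-1}\psi \lesssim L\big( (t-1)\sqrt\psi \big).
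\]
The function $g$ vanishes on $t = 1$ and on $\psi = 0$, and it is $O(t-1)$ on $\psi = 1$. The maximum principle gives $|g| \lesssim (t-1)\sqrt\psi$. At $t = 1 + \tau$ this is the required bound.
\end{proof}

\section{Normal Derivatives}

Call a family of functions of $(t,z)$, $z > 0$, \emph{tame} if each of its derivatives, including that of order zero, is $O(\langle z \rangle^n)$ for some $n$. Here $n$ may depend on the derivative, and uniformity is understood as in Section \ref{S.tan}. Define
\[
s = \sqrt\psi, \qquad G(t,s) = \frac{U(t,s^2)}s, \qquad Y(t,s) = \int_0^{s^2} \frac{\mathrm{d}\psi}{U} = 2\int_0^s \frac{\mathrm{d}\sigma}{G(t,\sigma)} .
\]
Thus $y = Y(t,s)$ is the physical height of the streamline $\psi = s^2$. By \eqref{base},
\begin{align} \label{GY}
G \sim \langle s \rangle^{-1}, \qquad 1 + Y \sim \langle s \rangle^2 .
\end{align}

\begin{lemma}[Normal Estimate] \label{L.tame}
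$G$ is tame in $(t,s)$, and $u$ is tame in $(t,y)$. The same holds for $\bar G$ and $\bar u$.
\end{lemma}

\begin{proof}
For $s \ge 1$, the bounds on $G$ follow from \eqref{base} and \eqref{crude}. For $s \le 1$, Proposition \ref{P.tan} says that every $\p_t^k G$ is bounded. By \eqref{pme},
\[
(\psi w_\psi - w)_\psi = 2\psi U_t,
\]
and $\psi w_\psi - w = s^3 GG_s$ vanishes at the wall by \eqref{crude}. Integrating from the wall, we obtain
\[
G_s(t,s) = \frac{4s^2}{G(t,s)} \int_0^1 r^4 G_t(t,rs) \ud r .
\]
If $\p_t^k \p_s^j G$ is bounded for all $k$ and all $j \le l$, this formula bounds $\p_t^k \p_s^{l+1} G$ for all $k$. By induction on $l$, $G$ is tame.

By \eqref{GY}, $1/G$ and $Y$ are then tame. The inverse function $s = S(t,y)$ of $y = Y(t,s)$ satisfies $S \lesssim \langle y \rangle$ and
\[
S_y = \tfrac12 G(t,S), \qquad S_t = -\tfrac12 (Y_t G)(t,S).
\]
Differentiating these identities repeatedly shows that $S$ is tame. Hence so is $u = S \, G(t,S)$. The Blasius solution is the special case $u_0 = f'$.
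\end{proof}

\section{Interpolation and Decay}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Below, $\kappa > 0$ is arbitrarily small and may change from line to line. We use \eqref{interp} on unit intervals and on boxes of unit height, with $N$ as large as needed. The exponent of the small factor is then close to $1$. In particular it is at least $\frac12$, so $c$ does not depend on $\alpha, \beta, \kappa$. The polynomial growth of the tame factor is absorbed by exponential decay.

\smallskip
\textit{Step 1: Pointwise decay along streamlines.} The function $g = s^4(G - \bar G)$ is tame, and \eqref{base} says that $\int_0^\infty e^{cs^2}|g| \ud s \lesssim T^{-1}$. For fixed $t$ and each integer $n \ge 0$, apply \eqref{interp} with $m = 5$ to the primitive $\int_n^s g$ on $[n,n+1]$. This gives
\[
\|g(t,\cdot)\|_{C^4([n,n+1])} \lesssim T^{-1+\kappa} e^{-cn^2}.
\]
Since $g$ vanishes to fourth order at $s = 0$, Taylor's formula allows us to divide by $s^4$. Using also \eqref{GY}, we get
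\begin{align} \label{GG}
|G - \bar G| \lesssim T^{-1+\kappa} e^{-cs^2}, \qquad |Y - \bar Y| \le 2\int_0^\infty \frac{|G - \bar G|}{G\bar G} \ud s \lesssim T^{-1+\kappa}.
\end{align}

\textit{Step 2: Physical variables.} At the point $y = Y(t,s)$,
\[
u(t,y) - \bar u(t,y) = s(G - \bar G)(t,s) + \bar u(t,\bar Y) - \bar u(t,Y).
\]
By \eqref{GY} and the decay of $f''$, we have $|\bar u_y| \lesssim e^{-cs^2}$ between $Y$ and $\bar Y$. Also $y \lesssim \langle s \rangle^2$. So \eqref{GG} gives $|u - \bar u| \lesssim T^{-1+\kappa} e^{-cy}$. Since $u - \bar u$ is tame, \eqref{interp} on the boxes $J \times [n,n+1]$, with $J \subset (1,2)$ a compact interval, gives
\begin{align} \label{final}
|\p_t^\alpha \p_y^\beta (u - \bar u)| \lesssim T^{-1+\kappa} e^{-cy}.
\end{align}

\textit{Step 3: Undoing the scaling.} Given $x_* > 0$, fix $t = \min\{1 + x_*, \frac32\}$. For $x \ge x_*$, take $T = (x+1)/t \ge 1$. Then \eqref{final} is \eqref{est.u}.

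The proofs of Lemma \ref{L.tame} and of Steps 1 and 2 use only \eqref{base}, \eqref{crude} and \eqref{tan}. Under \eqref{compat}, Lemma \ref{L.corner} therefore extends \eqref{final} to $T = 1$ and $t \in [1,\frac32]$. This covers the remaining range $0 \le x \le \frac12$.

Finally, in the original variables, $v - \bar v = -\int_0^y (u - \bar u)_x \ud y'$. By \eqref{est.u}, the limit $V$ exists, and
\[
V = -\int_0^\infty (u - \bar u)_x \ud y', \qquad v - \bar v - V = \int_y^\infty (u - \bar u)_x \ud y' .
\]
Differentiating these formulas and inserting \eqref{est.u} proves \eqref{est.v}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GZ} C. Gao and C. Zhao, \emph{Sharp asymptotic behavior of the steady pressure-free Prandtl system}, arXiv:2504.11870.

\bibitem{GI} Y. Guo and S. Iyer, \emph{Regularity and expansion for steady Prandtl equations}, Comm. Math. Phys. 382 (2021); arXiv:1903.08086.

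\bibitem{Iyer} S. Iyer, \emph{On global-in-$x$ stability of Blasius profiles}, arXiv:1812.03906 (December 2018); Arch. Ration. Mech. Anal. 237 (2020).

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, \emph{Sharp asymptotic stability of Blasius profile in the steady Prandtl equation}, arXiv:2408.13747.

\bibitem{JRX} T. Jin, X. Ros-Oton and J. Xiong, \emph{Optimal regularity and fine asymptotics for the porous medium equation in bounded domains}, arXiv:2211.06124.

\bibitem{KV} S. Kamin and J. L. V\'azquez, \emph{Asymptotic behaviour of solutions of the porous medium equation with changing sign}, SIAM J. Math. Anal. 22 (1991), 34--45.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{Nirenberg} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa 13 (1959), 115--162.

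\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{Peletier} L. A. Peletier, \emph{Asymptotic behaviour of solutions of the porous media equation}, SIAM J. Appl. Math. 21 (1971), 542--551.

\bibitem{Serrin} J. Serrin, \emph{Asymptotic behaviour of velocity profiles in the Prandtl boundary layer theory}, Proc. Roy. Soc. London Ser. A 299 (1967), 491--507.

\bibitem{Vazquez} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\bibitem{WZ1} Y. Wang and Z. Zhang, \emph{Global $C^\infty$ regularity of the steady Prandtl equation with favorable pressure gradient}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021); arXiv:1912.08402.

\bibitem{WZ2} Y. Wang and Z. Zhang, \emph{Asymptotic behavior of the steady Prandtl equation}, Math. Ann. 387 (2023); arXiv:2109.02848.

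\end{thebibliography}

\end{document}
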